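\documentclass[12pt,a4paper,parskip=half,abstract=on]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{ddd}[theorem]{Definition}

\newcommand{\BC}{\mathbf{BornCoarse}}
\newcommand{\Orb}{\mathbf{Orb}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Ccat}{C^{*}\mathbf{Cat}}
\newcommand{\nCcat}{C^{*}\mathbf{Cat}^{\mathrm{nu}}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tr}{\mathrm{tr}}
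\newcommand{\free}{\mathrm{free}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Roe}{\bar{\mathbf{C}}^{G,\mathrm{ctr}}_{\mathrm{lf}}}
\DeclareMathOperator*{\colim}{colim}

\title{Equivariant coarse $K$-homology\\ via controlled matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunke and Engel showed that topological $K$-theory with coefficients in a $C^{*}$-category defines a CP-functor on the orbit category of a group. We give a short proof of this theorem under a weaker hypothesis on the coefficients. The required equivariant coarse homology theory is built from matrices indexed by $G$-sets over the space. Its transfers are fibre products of $G$-sets, and its strong additivity reduces to a statement about $K_{0}$.
\end{abstract}

\tableofcontents

\section{Introduction}

We fix a group $G$ and a possibly non-unital $C^{*}$-category $\bC$ on which $G$ acts strictly. To these data Bunke and Engel \cite{cank} associate a functor
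\[
K\bC_{G,r}\colon G\Orb\to\Sp\,,
\]
which is a version with coefficients of the Davis--L\"uck functor \cite{DL}. The main theorem of \cite{BE} says that $K\bC_{G,r}$ is a CP-functor if $\bC$ admits all very small AV-sums. This means that there is an equivariant coarse homology theory $E$ which is continuous, is strongly additive, admits transfers, and satisfies
\[
E(G_{can,min}\otimes S_{min,max})\simeq K\bC_{G,r}(S)
\]
naturally in the orbit $S$. By \cite{desc} the CP-condition yields split injectivity results for assembly maps.

The purpose of this paper is to give a short proof of that theorem, stated below as Theorem~\ref{main}. We only assume that the subcategory $\bC^{u}$ of unital objects has finite orthogonal sums. This is the condition under which $K\bC_{G,r}$ is defined.

In \cite{BE} an object over a space $X$ is a single object of $\bC$, equipped with a cocycle and a projection-valued measure in the multiplier category. To restrict it or pull it back one has to choose images of projections and infinite sums. For us an object is a $G$-set over $X$ whose elements are labelled by objects of $\bC^{u}$, and morphisms are limits of controlled matrices. The labels are never summed, so that multiplier categories, infinite sums in $\bC$ and cocycles do not occur in the proof. Two steps become substantially simpler.
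\begin{enumerate}
\item The transfers in \cite[Sec.~10]{BE} require two families of $2$-isomorphisms subject to seven coherence conditions. Here a span $X\leftarrow W\to Y$ acts by $T\mapsto T\times_{X}W$, and coherence is the associativity of fibre products of sets.
\item Strong additivity in \cite[Sec.~12]{BE} rests on the theorem that $K$-theory preserves infinite products of additive $C^{*}$-categories \cite[Thm.~15.7]{cank}. We only need the elementary case of $K_{0}$. The other degrees follow from the axioms of a coarse homology theory and Bott periodicity.
\end{enumerate}
No result of \cite{BE} is used. The facts on $K$-theory which we quote are listed in Section~\ref{cstar}, and none of them concerns coarse spaces.

The ingredients have a long history. Categories of controlled matrices go back to Pedersen and Weibel \cite{PW}, and controlled $C^{*}$-categories appear in \cite{HPR,HP,Len}. Bartels and L\"uck \cite{BL} use labelled sets over a space as objects in an algebraic setting. The excision argument is a form of the one in \cite{HRY}, and the identification of equivariant Roe algebras with reduced crossed products is classical \cite{Roe}. Reducing the compatibility with products in negative degrees to $K_{0}$ by a delooping is an idea from algebraic $K$-theory, see \cite{KW}. The overall plan, and the routine arguments for coarse invariance, flasqueness and the two continuity properties, are those of \cite{BE}. The later accounts \cite{survey,branched} are also based on the controlled objects of that paper.

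The paper is organized as follows. Sections~\ref{coarse} and~\ref{cstar} contain definitions and quoted facts. In Sections~\ref{roe} and~\ref{theory} we construct $E$ and verify the axioms. Sections~\ref{calc}, \ref{transfers} and~\ref{additive} treat the values on orbits, transfers and strong additivity, and Section~\ref{cp} concludes the proof. Appendix~\ref{compare}, which is not needed for the theorem, shows that the continuous theory $K\bC\mathcal{X}^{G}_{c}$ used in \cite{BE} is an instance of our construction.

\section{Bornological coarse spaces and coarse homology theories}\label{coarse}

This section collects the notions from \cite{equicoarse,coarsetrans} which enter the theorem. Our size conventions are those of \cite{BE}: the group, all $G$-sets and all index sets are very small, and $C^{*}$-categories are small.

An object of $G\BC$ is a $G$-set $X$ with an invariant coarse structure and an invariant bornology. Every entourage is required to lie in an invariant one, and the thickening $U[B]$ of a bounded set $B$ by an entourage $U$ is required to be bounded. Morphisms are the equivariant, controlled and proper maps. Invariant subsets carry the induced structures. We write $x\sim y$ if $\{(x,y)\}$ is an entourage. The equivalence classes are the coarse components, and they form the set $\pi_{0}(X)$.

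We use the following spaces.
\begin{enumerate}
\item For a $G$-set $S$, the entourages of $S_{min,max}$ are the subsets of the diagonal, and all subsets are bounded.
\item The entourages of $G_{can,min}$ are the subsets of finite unions of $G$-orbits in $G\times G$, and the bounded sets are the finite ones.
\item The structures of $X\otimes Y$ are generated by products of entourages and by products of bounded sets.
\item The entourages of the free union $\bigsqcup^{\free}_{i\in I}X_{i}$ are the unions $\bigcup_{i}U_{i}$ of entourages of the $X_{i}$. Its bounded sets are the finite unions of bounded subsets of the $X_{i}$.
\end{enumerate}

We consider a functor $E\colon G\BC\to\Sp$.

\begin{ddd}\label{axioms}
$E$ is an equivariant coarse homology theory if it satisfies the following axioms.
\begin{enumerate}
\item Coarse invariance: $E(f)\simeq E(f')$ whenever $f,f'\colon X\to Y$ are close, i.e., $\{(f(x),f'(x))\mid x\in X\}$ is an entourage.
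\item Vanishing on flasques: $E(X)\simeq0$ if $X$ has an endomorphism $f$ close to the identity such that $\bigcup_{n}(f^{n}\times f^{n})(U)$ is an entourage for every entourage $U$, and every bounded set misses $f^{n}(X)$ for some $n$.
\item $u$-continuity: $\colim_{U}E(X_{U})\to E(X)$ is an equivalence. Here $U$ runs over the invariant entourages, and $X_{U}$ is $X$ with the coarse structure generated by $U$.
\item Excision: $E(\emptyset)\simeq0$, and the square
\begin{equation}\label{exc}
\vcenter{\xymatrix{\colim_{i}E(Y_{i}\cap Z)\ar[r]\ar[d]&E(Z)\ar[d]\\ \colim_{i}E(Y_{i})\ar[r]&E(X)}}
\end{equation}
is a push-out for every complementary pair. Such a pair consists of an invariant subset $Z$ and a filtered increasing family $(Y_{i})$ of invariant subsets such that every thickening $U[Y_{i}]$ lies in some $Y_{j}$, and $Y_{i}\cup Z=X$ for some $i$.
\end{enumerate}
\end{ddd}

For $X=\bigsqcup^{\free}_{i\in I}X_{i}$ excision gives $E(X)\simeq E(X_{j})\oplus E(X\setminus X_{j})$. We denote the projection to the first summand by $\pr_{j}$.

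\begin{ddd}\mbox{}
\begin{enumerate}
\item $E$ is strongly additive if $(\pr_{j})_{j}\colon E(\bigsqcup_{i}^{\free}X_{i})\to\prod_{j}E(X_{j})$ is always an equivalence.
\item $E$ is continuous if $\colim_{L}E(L)\to E(X)$ is always an equivalence. Here $L$ runs over the invariant subsets which are locally finite, i.e., meet every bounded set in a finite set.
\end{enumerate}
\end{ddd}

A \emph{bounded covering} is an equivariant controlled map $w\colon W\to X$ between objects of $G\BC$ with the following properties.
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} It maps every coarse component of $W$ isomorphically onto one of $X$.
\item\label{B2} The coarse structure of $W$ is generated by the sets $\{(v',v)\mid v'\sim v,\ (w(v'),w(v))\in U\}$ for the entourages $U$ of $X$.
\item\label{B3} If $B$ is bounded in $W$, then $w(B)$ is bounded and the fibres of $\pi_{0}(B)\to\pi_{0}(X)$ have uniformly finite size.
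\end{enumerate}
By \ref{B1} and \ref{B3} the restriction of $w$ to a bounded set has finite fibres. A \emph{span} is a diagram $X\xleftarrow{w}W\xrightarrow{f}Y$ in which $w$ is a bounded covering and $f$ is a morphism of $G\BC$ preserving bounded sets.

Spans are the edges of a quasi-category $G\BC_{\tr}$ \cite[Sec.~2.2]{coarsetrans}. An $n$-simplex is a commutative diagram of spaces $W_{ij}$ for $0\le i\le j\le n$, with equivariant controlled maps $W_{il}\to W_{jk}$ for $i\le j\le k\le l$. All $W_{ij}\leftarrow W_{ik}\to W_{jk}$ are spans, and the squares formed by these maps are cartesian in $G$-coarse spaces. Setting $X_{i}:=W_{ii}$ we have in particular
\begin{equation}\label{segal}
W_{ik}\cong W_{ij}\times_{X_{j}}W_{jk}\,.
\end{equation}
The simplicial operators act by reindexing. The functor $\iota\colon G\BC\to G\BC_{\tr}$ sends $X_{0}\to\dots\to X_{n}$ to the simplex in which $W_{ij}$ is $X_{i}$ with the bornology pulled back from $X_{j}$.

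\begin{ddd}
$E$ admits transfers if $E\simeq E_{\tr}\circ\iota$ for some $E_{\tr}\colon G\BC_{\tr}\to\Sp$.
\end{ddd}

\section{\texorpdfstring{$C^{*}$}{C*}-categories and \texorpdfstring{$K$}{K}-theory}\label{cstar}

Here we state the facts about $C^{*}$-categories which we use. We write $\nCcat$ for the category of possibly non-unital $C^{*}$-categories and $\Ccat$ for the subcategory of unital ones and unital functors. A unital $C^{*}$-category is \emph{additive} if it has finite orthogonal sums. The topological $K$-theory functor $K\colon\nCcat\to\Sp$ \cite{Joa,cank} has the following properties.
\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} A closed ideal $\bI$ of $\bA$ gives a fibre sequence $K(\bI)\to K(\bA)\to K(\bA/\bI)$. If $\bA$ is the closure of a filtered union of $C^{*}$-subcategories $\bA_{i}$, then $\colim_{i}K(\bA_{i})\simeq K(\bA)$. See \cite[Thm.~14.4]{cank}.
\item\label{K2} $K$ inverts a fully faithful functor in $\Ccat$ if every object of the target is unitarily isomorphic to a finite orthogonal sum of objects in the image. In particular it inverts unitary equivalences. This is a case of Morita invariance \cite[Sec.~16]{cank}.
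\item\label{K3} If $\bA$ is additive and has an endofunctor $F$ with a unitary isomorphism $\id\oplus F\cong F$, then $K(\bA)\simeq0$ \cite[Prop.~13.13]{cank}.
\item\label{K4} There are natural Bott isomorphisms $\pi_{k}K\cong\pi_{k+2}K$. For additive $\bA$, the group $\pi_{0}K(\bA)$ is naturally the Grothendieck group of the monoid of Murray--von Neumann equivalence classes of projections in $\bA$. See \cite{Joa} and \cite[Secs.~14, 15]{cank}.
\item\label{K5} The restriction of $K$ to $\Ccat$ extends, up to equivalence, to the nerve $\mathrm{N}_{2}(\Ccat_{2,1})$ of the $(2,1)$-category of unital $C^{*}$-categories, unital functors and unitary isomorphisms. This follows from \ref{K2}, because this nerve is the localization of $\Ccat$ at the unitary equivalences \cite{Del,startcats}.
\end{enumerate}
An $n$-simplex of $\mathrm{N}_{2}(\Ccat_{2,1})$ consists of categories $\bA_{0},\dots,\bA_{n}$, functors $F_{ij}\colon\bA_{i}\to\bA_{j}$ and unitary isomorphisms $\alpha_{ijk}\colon F_{ik}\Rightarrow F_{jk}F_{ij}$ for $i\le j\le k$. The $F_{ii}$, $\alpha_{iij}$ and $\alpha_{ijj}$ must be identities, and the two induced isomorphisms $F_{il}\Rightarrow F_{kl}F_{jk}F_{ij}$ must agree.

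Every unital $C^{*}$-category $\bA$ has a faithful unital representation $A\mapsto H_{A}$ on Hilbert spaces \cite{GLR}. The operator norm of a matrix with entries in $\bA$ does not depend on the representation. Indeed, it is the supremum of the norms of the finite submatrices, and these are determined by the uniqueness of $C^{*}$-norms.

Assume that $G$ acts on $\bA$. The reduced crossed product $\bA\rtimes_{r}G$ \cite[Sec.~12]{cank} has the objects of $\bA$. Its morphisms from $A$ to $A'$ form the closed linear span of the operators
\begin{equation}\label{regular}
(a,g)\colon\bigoplus_{h\in G}H_{hA}\to\bigoplus_{h\in G}H_{hA'}\,,\qquad g\in G\,,\quad a\colon A\to g^{-1}A'\,,
\end{equation}
where $(a,g)$ maps the summand $h$ to the summand $hg^{-1}$ by $ha$. An equivariant functor $\phi$ acts by $(a,g)\mapsto(\phi(a),g)$. By the preceding paragraph, $-\rtimes_{r}G$ preserves fully faithful functors.

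For an additive $C^{*}$-category $\bD$ with $G$-action and a $G$-set $S$ we recall the category $\bD[S]$ from \cite[Sec.~19]{cank}. An object is an object $D$ of $\bD$ with mutually orthogonal projections $(q_{s})_{s\in S}$ which have images in $\bD$, are almost all zero, and add up to $\id_{D}$. Morphisms are the morphisms $a$ of $\bD$ with $q'_{s'}aq_{s}=0$ for $s\ne s'$. The action is given by $g(D,(q_{s})_{s})=(gD,(gq_{g^{-1}s})_{s})$. A map of $G$-sets acts by summing the projections over its fibres.

\section{Controlled matrices and Roe categories}\label{roe}

In this section we construct a functor $\bV\colon G\BC\to\Ccat$. From now on $\bD$ is a unital $C^{*}$-category with strict $G$-action, and $D\mapsto H_{D}$ is a faithful unital representation of it. No $G$-action on the Hilbert spaces is needed.

We consider an object $X$ of $G\BC$.

\begin{ddd}
A labelled $G$-set over $X$ is a $G$-set $T$ with equivariant maps
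\[
p\colon T\to X\,,\qquad c\colon T\to\Ob(\bD)
\]
such that $p^{-1}(B)$ is finite for every bounded set $B$. We set $H_{T}:=\bigoplus_{t\in T}H_{c(t)}$.
\end{ddd}

\begin{ddd}
A controlled matrix from $(T,p,c)$ to $(T',p',c')$ is a bounded operator $a\colon H_{T}\to H_{T'}$ whose entries $a_{t',t}$ satisfy:
\begin{enumerate}
\item $a_{t',t}$ belongs to $\Hom_{\bD}(c(t),c'(t'))$.
\item $a_{gt',gt}=g(a_{t',t})$ for all $g$ in $G$.
\item The support $\{(p'(t'),p(t))\mid a_{t',t}\ne0\}$ is an entourage of $X$.
\end{enumerate}
\end{ddd}

Thickenings of points are bounded. Hence every row and every column of a controlled matrix has only finitely many non-zero entries, and the entries of a product are finite sums. It follows that controlled matrices are closed under linear combinations, products and adjoints. Identity operators are controlled.

\begin{ddd}
The Roe category $\bV(X)$ is the following unital $C^{*}$-category.
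\begin{enumerate}
\item objects: These are the labelled $G$-sets over $X$.
\item morphisms: These are the norm limits of controlled matrices.
\end{enumerate}
For a morphism $f\colon X\to Y$ the functor $f_{*}\colon\bV(X)\to\bV(Y)$ sends $(T,p,c)$ to $(T,f\circ p,c)$ and leaves the operators unchanged.
\end{ddd}

The functor $f_{*}$ is well-defined since $f$ is proper and controlled. An equivariant bijection respecting $p$ and $c$ gives a unitary in $\bV(X)$. Disjoint unions are orthogonal sums, so $\bV(X)$ is additive.

For a subset $Y$ of $X$ we put $T_{Y}:=p^{-1}(Y)$ and let $1_{Y}$ be the projection of $H_{T}$ onto $H_{T_{Y}}$. If $Y$ is invariant, then $1_{Y}$ is a controlled matrix, and $\bV(Y)$ is the full subcategory of $\bV(X)$ on the objects with $T=T_{Y}$. Note also that every morphism of $\bV(X)$ is block diagonal with respect to the coarse components of $X$.

\section{The coarse homology theory \texorpdfstring{$E$}{E}}\label{theory}

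We now define
\[
E:=K\circ\bV\colon G\BC\to\Sp
\]
and verify the axioms of Definition~\ref{axioms}.

\begin{theorem}\label{homology}
$E$ is a continuous equivariant coarse homology theory.
\end{theorem}

\begin{proof}\mbox{}
\begin{enumerate}
\item Coarse invariance: If $f$ and $f'$ are close, then the identity of $H_{T}$ is a controlled matrix $f_{*}T\to f'_{*}T$. These matrices form a unitary isomorphism $f_{*}\cong f'_{*}$, and \ref{K5} applies.

\item Vanishing on flasques: Let $f$ implement the flasqueness of $X$. We set
\[
F(T):=\bigsqcup_{n\in\nat}f^{n}_{*}T\,,\qquad F(a):=\bigoplus_{n\in\nat}a\,.
\]
A bounded set meets only finitely many of the sets $f^{n}(X)$, so $F(T)$ is an object of $\bV(X)$. If $a$ has support $U$, then $F(a)$ has support $\bigcup_{n}(f^{n}\times f^{n})(U)$. Thus $F$ is an endofunctor. Shifting the index gives $F\cong\id\oplus f_{*}F\cong\id\oplus F$, and \ref{K3} applies.

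\item $u$-continuity and continuity: Every controlled matrix lies in some $\bV(X_{U})$. Every object $T$ lies in the full subcategory $\bV(p(T))$, and $p(T)$ is invariant and locally finite. Both properties therefore follow from \ref{K1}.

\item Excision: The category $\bV(\emptyset)$ is zero. For an invariant subset $Y$ let $\bV_{X}(Y)$ be the subcategory of $\bV(X)$ with all objects and with the morphisms $a$ satisfying $a=1_{Y}a1_{Y}$. It has the units $1_{Y}$, and in it every $T$ is unitarily isomorphic to $T_{Y}$. Hence the inclusion $\bV(Y)\to\bV_{X}(Y)$ is a unitary equivalence.

Given a complementary pair we set
\[
\bB:=\bV_{X}(Z)\,,\qquad\bI:=\overline{\textstyle\bigcup_{i}\bV_{X}(Y_{i})}\,.
\]
For a controlled matrix $a$ and an index $i$ there is $j\ge i$ with $a1_{Y_{i}}=1_{Y_{j}}a1_{Y_{i}}$. By taking adjoints and limits we see that $\bI$ is an ideal. Compression with $1_{Z}$ shows that $\bB\cap\bI$ is the closure of $\bigcup_{i}\bV_{X}(Y_{i}\cap Z)$. By \ref{K1} and \ref{K2} the square \eqref{exc} is therefore equivalent to the image under $K$ of the square of inclusions
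\[
\xymatrix{\bB\cap\bI\ar[r]\ar[d]&\bB\ar[d]\\ \bI\ar[r]&\bV(X)\,.}
\]
Since $X\setminus Z$ lies in some $Y_{i}$, the projections $1-1_{Z}$ belong to $\bI$. So every morphism $a$ is congruent to $1_{Z}a1_{Z}$ modulo $\bI$, and $\bB/(\bB\cap\bI)\to\bV(X)/\bI$ is an isomorphism. By \ref{K1} the horizontal maps in \eqref{exc} have the same cofibre, so the square is a push-out.\qedhere
\end{enumerate}
\end{proof}

\section{Calculations}\label{calc}

In this section we identify the values of $E$ which occur in the CP-condition.

\begin{prop}\label{orbits}
If $\bD$ is additive, then there is an equivalence
\[
E(G_{can,min}\otimes S_{min,max})\simeq K(\bD[S]\rtimes_{r}G)
\]
which is natural in the $G$-set $S$.
\end{prop}

\begin{proof}
Let $\bD_{S}$ be the $C^{*}$-category with object set $\Ob(\bD)\times S$ in which the morphisms $(D,s)\to(D',s')$ are those of $\bD$ if $s=s'$, and zero otherwise. It has the diagonal $G$-action, is functorial in $S$, and is faithfully represented by $H_{(D,s)}:=H_{D}$. We construct functors
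\[
\bD[S]\rtimes_{r}G\xleftarrow{\ \phi\ }\bD_{S}\rtimes_{r}G\xrightarrow{\ \psi\ }\bV(G_{can,min}\otimes S_{min,max})
\]
which are strictly natural in $S$ and satisfy the assumptions of \ref{K2}.

Sending $(D,s)$ to $D$ with $q_{s}=\id_{D}$ defines an equivariant, fully faithful functor $\bD_{S}\to\bD[S]$. Every object of $\bD[S]$ is a finite orthogonal sum of objects in its image. Both properties pass to the induced functor $\phi$ of crossed products.

We let $\psi(D,s)$ be the $G$-set $G$ with $p(h):=(h,hs)$ and $c(h):=hD$. Its Hilbert space is the one in \eqref{regular}. An equivariant matrix $a\colon\psi(D,s)\to\psi(D',s')$ is determined by the entries $a_{g}:=a_{g^{-1},e}\colon D\to g^{-1}D'$, since $a_{hg^{-1},h}=h(a_{g})$. Its support is an entourage precisely if almost all $a_{g}$ vanish and $a_{g}=0$ for $s\ne g^{-1}s'$. So the controlled matrices are exactly the finite sums of the operators \eqref{regular} for $\bD_{S}$. Hence the identity on operators makes $\psi$ a fully faithful functor, and it is natural in $S$.

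Finally, let $T$ be any labelled $G$-set over $G_{can,min}\otimes S_{min,max}$. Since $T$ maps equivariantly to $G$, it is free, and $p^{-1}(\{e\}\times S)$ is a set of representatives for its orbits. This set is finite because $\{e\}\times S$ is bounded. Therefore $T$ is isomorphic to a finite disjoint union of objects in the image of $\psi$.
\end{proof}

\section{Transfers}\label{transfers}

In this section we extend $\bV$ to spans. For a span $\sigma=(X\xleftarrow{w}W\xrightarrow{f}Y)$ we define $\sigma_{*}\colon\bV(X)\to\bV(Y)$ as follows.
\begin{enumerate}
\item objects: We set $\sigma_{*}T:=T\times_{X}W$. The element $(t,v)$ lies over $f(v)$ and has the label $c(t)$. If $w$ is the identity on underlying sets, then we take $T$ itself as the fibre product.
\item morphisms: We set
\begin{equation}\label{pull}
(\sigma_{*}a)_{(t',v'),(t,v)}:=\begin{cases}a_{t',t}&\text{if }v'\sim v\,,\\0&\text{otherwise}\,.\end{cases}
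\end{equation}
\end{enumerate}

\begin{lem}
$\sigma_{*}$ is a well-defined unital functor.
\end{lem}

\begin{proof}
If $B$ is bounded in $Y$, then $B':=f^{-1}(B)$ and $w(B')$ are bounded. So $T_{w(B')}$ is finite. Since $w|_{B'}$ has finite fibres, $T\times_{X}B'$ is finite too. Thus $\sigma_{*}T$ is an object.

By \ref{B1} we have
\[
H_{\sigma_{*}T}\cong\bigoplus_{W_{0}\in\pi_{0}(W)}H_{T_{w(W_{0})}}\,,
\]
and $\sigma_{*}a$ is the direct sum of the blocks of $a$ over the coarse components $w(W_{0})$. Therefore $\sigma_{*}$ is contractive and preserves linear combinations, products, adjoints and units. If $a$ is a controlled matrix, then $\sigma_{*}a$ is equivariant because $\sim$ is invariant. Its support is an entourage by \ref{B2} and because $f$ is controlled. By continuity $\sigma_{*}$ sends all morphisms to morphisms.
\end{proof}

\begin{theorem}\label{transfer}
$E$ admits transfers.
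\end{theorem}

\begin{proof}
By \ref{K5} it suffices to construct a simplicial map
\[
\bV_{\tr}\colon G\BC_{\tr}\to\mathrm{N}_{2}(\Ccat_{2,1})
\]
with $\bV_{\tr}\circ\iota=\bV$. Given an $n$-simplex $(W_{ij})$, we let $F_{ij}\colon\bV(X_{i})\to\bV(X_{j})$ be the functor of the span $X_{i}\leftarrow W_{ij}\to X_{j}$. We write $v_{jk}$ for the image in $W_{jk}$ of a point $v$. By \eqref{segal} the map
\[
\alpha_{ijk}\colon T\times_{X_{i}}W_{ik}\to(T\times_{X_{i}}W_{ij})\times_{X_{j}}W_{jk}\,,\qquad(t,v)\mapsto((t,v_{ij}),v_{jk})
\]
is an isomorphism of labelled $G$-sets over $X_{k}$, and so a unitary. As \eqref{segal} is an isomorphism of coarse spaces, $v'\sim v$ holds if and only if $v'_{ij}\sim v_{ij}$ and $v'_{jk}\sim v_{jk}$. In view of \eqref{pull}, this says that $\alpha_{ijk}$ is natural in $T$.

Both isomorphisms $F_{il}\Rightarrow F_{kl}F_{jk}F_{ij}$ are given by the bijection
\[
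(t,v)\mapsto(((t,v_{ij}),v_{jk}),v_{kl})\,,
\]
so they agree. By our convention on fibre products along identities, $F_{ii}$, $\alpha_{iij}$ and $\alpha_{ijj}$ are identities. We have thus defined an $n$-simplex, and the construction commutes with reindexing.

For a simplex in the image of $\iota$ all maps $W_{ij}\to X_{i}$ are identities of coarse spaces. Then $F_{ij}$ is the push-forward along $X_{i}\to X_{j}$, and all $\alpha_{ijk}$ are identities. Hence $\bV_{\tr}\circ\iota=\bV$.
\end{proof}

\section{Strong additivity of \texorpdfstring{$E$}{E}}\label{additive}

We first prove strong additivity in degree zero and then shift the degree geometrically. We consider a family $(X_{i})_{i\in I}$ in $G\BC$ with free union $X$, and the maps
\[
\gamma_{k}\colon\pi_{k}E(X)\to\prod_{i\in I}\pi_{k}E(X_{i})
\]
induced by the projections $\pr_{i}$.

Since $X_{i}$ is an invariant union of coarse components, $T\mapsto T_{X_{i}}$ and $a\mapsto1_{X_{i}}a1_{X_{i}}$ define a functor $r_{i}\colon\bV(X)\to\bV(X_{i})$. It is the identity on $\bV(X_{i})$ and zero on $\bV(X\setminus X_{i})$. Consequently
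\begin{equation}\label{proj}
\pr_{i}\simeq K(r_{i})\,.
\end{equation}

\begin{lem}\label{degzero}
$\gamma_{0}$ is bijective.
\end{lem}

\begin{proof}
The morphisms of a product of $C^{*}$-categories are the bounded families. We claim that $(r_{i})_{i}\colon\bV(X)\to\prod_{i}\bV(X_{i})$ is a unitary equivalence. It is faithful since morphisms are block diagonal. It is essentially surjective since a disjoint union of objects over the $X_{i}$ is an object over $X$. To see that it is full, let $(a_{i})_{i}$ be a bounded family and $\varepsilon>0$. We choose controlled matrices $b_{i}$ with $\|a_{i}-b_{i}\|\le\varepsilon$. Then $\bigoplus_{i}b_{i}$ is a controlled matrix over the free union at distance at most $\varepsilon$ from $\bigoplus_{i}a_{i}$. This proves the claim.

Projections and partial isometries have norm at most one. Hence the monoid of Murray--von Neumann classes of a product of additive $C^{*}$-categories is the product of the monoids of the factors. The Grothendieck group commutes with products of commutative monoids. The lemma now follows from \ref{K4} and \eqref{proj}.
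\end{proof}

We give $\Z$ its metric structures and the trivial action, and we set $Y:=\bigsqcup^{\free}_{i\in I}(\Z\otimes X_{i})$.

\begin{lem}\label{shift}
There are equivalences $E(Y)\simeq\Sigma E(X)$ and $E(\Z\otimes X_{j})\simeq\Sigma E(X_{j})$ which intertwine the projections $\pr_{j}$.
\end{lem}

\begin{proof}
For $n=(n_{i})_{i}$ in the filtered poset $\nat^{I}$ we define subspaces of $Y$ by
\[
Y_{n}:=\bigsqcup_{i\in I}\,(-\infty,n_{i}]\times X_{i}\,,\qquad Z:=\bigsqcup_{i\in I}\,[0,\infty)\times X_{i}\,.
\]
An entourage of $Y$ has finite width in the $\Z$-direction on each $\Z\otimes X_{i}$. Hence $(Y_{n})_{n}$ and $Z$ form a complementary pair. The shifts $(m,x)\mapsto(m-1,x)$ and $(m,x)\mapsto(m+1,x)$ show that $Y_{n}$ and $Z$ are flasque; here we use that a bounded set meets only finitely many members of the union. The map $X\to Y_{n}\cap Z$, $x\mapsto(0,x)$, is inverse up to closeness to the projection, because $\bigcup_{i}[0,n_{i}]^{2}\times\mathrm{diag}(X_{i})$ is an entourage. By Theorem~\ref{homology} the square \eqref{exc} thus becomes a push-out
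\[
\xymatrix{E(X)\ar[r]\ar[d]&0\ar[d]\\0\ar[r]&E(Y)\,.}
\]
The same argument applies after intersecting all spaces with the union over a subset $J$ of $I$, and the resulting squares are natural in $J$. The cases $J=\{j\}$ and $J=I\setminus\{j\}$ give the compatibility with $\pr_{j}$.
\end{proof}

\begin{theorem}\label{strong}
$E$ is strongly additive.
\end{theorem}

\begin{proof}
By Lemma~\ref{degzero} the map $\gamma_{0}$ is bijective for every family. Lemma~\ref{shift} identifies $\gamma_{-1}$ for $(X_{i})_{i}$ with $\gamma_{0}$ for $(\Z\otimes X_{i})_{i}$, so $\gamma_{-1}$ is bijective as well. By \eqref{proj} the maps $\gamma_{k}$ commute with the Bott isomorphisms. Hence all of them are bijective.
\end{proof}

\section{CP-functors}\label{cp}

We can now prove the main theorem. The category $\Sp$ is stable, complete, cocomplete and compactly generated, as required in \cite[Def.~1.8]{desc}. For spectrum-valued functors that definition therefore reads as follows.

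\begin{ddd}
A functor $M\colon G\Orb\to\Sp$ is a CP-functor if there is an equivariant coarse homology theory $E$ such that:
\begin{enumerate}
\item $M$ is equivalent to $S\mapsto E(G_{can,min}\otimes S_{min,max})$.
\item $E$ is continuous and strongly additive, and it admits transfers.
\end{enumerate}
\end{ddd}

We consider $\bC$ in $\nCcat$ with a strict $G$-action and its full subcategory $\bC^{u}$ of objects admitting an identity. If $\bC^{u}$ is additive, then the functor in question is defined by
\[
K\bC_{G,r}\colon G\Orb\to\Sp\,,\qquad S\mapsto K(\bC^{u}[S]\rtimes_{r}G)\,.
\]
An AV-sum of a family $(C_{i})_{i}$ in $\bC$ is an object $C$ with isometric multipliers $u_{i}\colon C_{i}\to C$ such that $\sum_{i}u_{i}u_{i}^{*}$ converges strictly to $\id_{C}$.

\begin{theorem}\label{main}
If $\bC^{u}$ is additive, then $K\bC_{G,r}$ is a CP-functor. In particular, this is the case if $\bC$ admits all very small AV-sums.
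\end{theorem}

\begin{proof}
We take $E$ with coefficients in $\bD:=\bC^{u}$. Theorem~\ref{homology} shows that it is a continuous equivariant coarse homology theory. It admits transfers by Theorem~\ref{transfer} and is strongly additive by Theorem~\ref{strong}. Proposition~\ref{orbits} provides the equivalence with $K\bC_{G,r}$.

For the second assertion, let $C$ be an AV-sum of finitely many objects $C_{i}$ of $\bC^{u}$. Then the $u_{i}=u_{i}\id_{C_{i}}$, and hence also $\id_{C}=\sum_{i}u_{i}u_{i}^{*}$, belong to $\bC$. So $C$ is an orthogonal sum in $\bC^{u}$.
\end{proof}

\appendix
\section{Comparison with controlled objects}\label{compare}

The theory used in \cite{BE} to verify the CP-condition is $K\bC\mathcal{X}^{G}_{c}=K\circ\Roe$. We show that it is equivalent to our $E$ for suitable coefficients, so that Theorems~\ref{homology}, \ref{transfer} and~\ref{strong} apply to it.

The objects of $\Roe(X)$ are triples $(C,\rho,\mu)$. Here $C$ is an object of $\bC$, the $\rho_{g}\colon C\to gC$ are unitary multipliers with $g\rho_{h}\circ\rho_{g}=\rho_{gh}$, and $\mu$ is an equivariant, finitely additive projection-valued measure on $X$. One requires that $C$ is the AV-sum of images of the $\mu(\{x\})$, that $\mu(B)$ lies in $\bC$ for bounded $B$, and that $\mu$ has locally finite support. Morphisms are norm limits of equivariant controlled multipliers.

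Let $\tilde G$ be the groupoid with object set $G$ and one morphism between any two objects. We let $\bD$ be the $C^{*}$-category of functors from $\tilde G$ to the groupoid of unitaries of $\bC^{u}$, with natural transformations in $\bC^{u}$ as morphisms. It has the action $(gD)(h):=g(D(g^{-1}h))$.

\begin{prop}
If $\bC$ admits all very small AV-sums, then for these coefficients there is a natural unitary equivalence $\bV(X)\to\Roe(X)$.
\end{prop}

\begin{proof}
An equivariant map $c\colon T\to\Ob(\bD)$ amounts to objects $C_{t}$ of $\bC^{u}$ and unitaries $\rho_{g,t}\colon C_{t}\to gC_{g^{-1}t}$ with $g\rho_{h,g^{-1}t}\circ\rho_{g,t}=\rho_{gh,t}$. Namely, $c(t)(g)=gC_{g^{-1}t}$, and $\rho_{g,t}$ is the value of $c(t)$ on $e\to g$. Evaluation at $e$ is a fully faithful functor $\bD\to\bC^{u}$. It identifies equivariant matrices over $\bD$ with matrices $b$ over $\bC^{u}$ satisfying
\[
\rho'_{g,t'}\,b_{t',t}=g(b_{g^{-1}t',g^{-1}t})\,\rho_{g,t}\,.
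\]

For every family $(C_{t})_{t}$ we choose an AV-sum $(C,(u_{t})_{t})$. A multiplier between such sums is determined by its matrix, and its norm is the supremum of the norms of the finite submatrices. Conversely, a bounded matrix with finite rows and columns defines a multiplier. Indeed, its finite truncations are uniformly bounded and become eventually constant after composition with any $u_{t}$ or $u_{t'}^{\prime*}$, so they converge strictly. We can therefore send $T$ to $C$ with
\[
\rho_{g}:=\sum_{t}g(u_{g^{-1}t})\,\rho_{g,t}\,u_{t}^{*}\,,\qquad\mu(Y):=\sum_{t\in T_{Y}}u_{t}u_{t}^{*}\,.
\]
This is an object of $\Roe(X)$ because $T_{B}$ is finite for bounded $B$. By the above, controlled matrices correspond bijectively and isometrically to equivariant controlled multipliers. We obtain a fully faithful functor, which is natural in $X$ since the chosen sums do not depend on $p$.

Finally, any $(C,\rho,\mu)$ is unitarily isomorphic to the image of the support $T$ of $\mu$, where $C_{t}$ is an image of $\mu(\{t\})$ and $\rho_{g,t}$ is the restriction of $\rho_{g}$. The objects $C_{t}$ are unital since $\mu(\{t\})$ lies in $\bC$.
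\end{proof}

\end{document}
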